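\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Aff}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\wt}{\operatorname{wt}}

\title{Symbolic Rees algebras of curves of small multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the least multiplicity of a curve singularity whose symbolic Rees algebra is not Noetherian. Huneke excluded multiplicity three in 1987, and Kurano recently found an example of multiplicity five. We construct an example of multiplicity four, given by an explicit prime ideal in $\QQ[[t,x,y,z]]$.

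We also show that, in characteristic zero, no such example exists in three variables. This leads to the complete list of embedding dimensions and multiplicities for which Cowsik's question has a positive answer for all curves: it consists of the plane curves and the space curves of multiplicity at most four.
\end{abstract}
\maketitle

\section{Introduction}

In this introduction the ground field $k$ is algebraically closed of characteristic zero, except where another field is named.

Let $R$ be the ring $k[[x_1,\ldots,x_N]]$ or the local ring of $\Aff^N$ at the origin. By a \emph{curve ideal} we mean a radical ideal $I\subset R$ with $\dim R/I=1$. Its symbolic powers and its symbolic Rees algebra are
\[ I^{(m)}=\bigcap_{P}\,(P^mR_P\cap R), \qquad \cR(I)=\bigoplus_{m\geq 0} I^{(m)},\]
where $P$ runs over the minimal primes of $I$. Cowsik \cite{Cowsik} asked whether $\cR(I)$ is Noetherian when $I$ is prime. Roberts \cite{Roberts} showed that it need not be, but the answer is positive for sufficiently mild singularities. The problem solved here is to find the exact boundary between these two behaviours in terms of the multiplicity and the embedding dimension.

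We say that $I$ has \emph{type} $(n,e)$ if $R/I$ has embedding dimension $n$ and multiplicity $e$. For a singular curve one has $2\leq n\leq e$. Table~\ref{tab-types} gives the answer for every type. In each row marked ``no'' there is a prime counterexample in $n$ variables. The formal statement is Theorem~\ref{thm-classification}.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|}
\hline
Embedding dimension & Multiplicity & Is $\cR(I)$ always Noetherian?\\
\hline\hline
$n\leq 2$ & any & yes\\
$n=3$ & $e=3,4$ & yes\\
$n=3$ & $e\geq 5$ & no\\
$n\geq 4$ & $e\geq n$ & no\\
\hline
\end{tabular}
\\[2ex]
\caption{Cowsik's question for curves of type $(n,e)$.}
\label{tab-types}
\end{table}

\subsection{Space curves}

Huneke \cite{Huneke} proved that a height two prime of multiplicity three in a three-dimensional regular local ring has a Noetherian symbolic Rees algebra. The same is known for the monomial curves $(s^a,s^b,s^c)$ with $a=4$ or $6$, by work of Huneke, Cutkosky and Srinivasan \cite{Huneke,Cutkosky,Srinivasan}. The monomial counterexamples of Goto, Nishida and Watanabe \cite{GNW} start in multiplicity $25$. Gonz\'alez and Karu \cite{GK} reached multiplicity $7$, and Kurano \cite{Kurano} reached multiplicity $5$ with the curve $(s^5,s^{103},s^{169})$. As far as we know, this is the smallest multiplicity found so far. It leaves the case of multiplicity four.

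Theorem~\ref{thm-positive} shows that every space curve of multiplicity four has a Noetherian symbolic Rees algebra. The proof is a short application of the minimal model program, once one observes that such a curve lies on a surface with an $A_j$ singularity. The relation between Du Val surfaces through a curve and its symbolic blowup is familiar in birational geometry; see Tziolas \cite{Tziolas} and Ducat \cite{Ducat}.

\subsection{A counterexample of multiplicity four}

With one more variable the answer changes. Let $\alpha$ be a root of $a^4+a^3+a^2+a-1$, and let $P$ be the kernel of
\[ \QQ[[t,x,y,z]]\to\QQ(\alpha)[[s]],\qquad (t,x,y,z)\mapsto (s,\ \alpha s^{40},\ \alpha^{-1}s^{43},\ \alpha^2s^{48}).\]
This prime has multiplicity four, and we prove in Theorem~\ref{thm-four} that $\cR(P)$ is not Noetherian. This is the main construction of the article.

Over $\overline{\QQ}$ the curve is a weighted cone over four points of $\Aff^3$. A polynomial of degree $d<2m$ that vanishes to order $m$ at the four points also vanishes along the six lines joining them. Its leading form therefore solves an interpolation problem for \emph{six} points in the plane at infinity. We show that this plane problem is not finitely generated, and that enough of its solutions lift to $\Aff^3$ for the failure to persist.

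The obstruction in the plane is a divisor class of infinite order on a nodal curve. This mechanism goes back to Rees \cite{Rees}. In the language of Cutkosky \cite{Cutkosky}, it prevents the existence of a second curve disjoint from an extremal one.

\subsection{Other fields and remaining cases}

The positive result also holds in characteristic $p>5$. The counterexamples exist over every algebraically closed field other than $\overline{\FF}_p$, and there is a prime of multiplicity four with non-Noetherian symbolic Rees algebra in $\FF_p(\lambda)[[t,x,y,z]]$ for every $p$. All our examples have several branches over the algebraic closure. We do not know whether a monomial curve of multiplicity four in $\Aff^4$ can be a counterexample.

\section{Curve ideals and their types}

This section collects the reductions used later. The field $k$ is algebraically closed, of any characteristic, and $\fm$ is the maximal ideal of $R$.

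For a curve ideal we have $I^{(m)}=I^m:\fm^\infty$. The ring $\cR(I)$ is Noetherian if and only if it is finitely generated over $R$, that is, if and only if
\begin{equation}\label{eq-fg}
I^{(m)}=\sum_{0<i<m}I^{(i)}I^{(m-i)}\qquad\text{for all } m\gg0.
\end{equation}
The completion of a curve ideal is again radical, and saturation commutes with flat extensions. Hence \eqref{eq-fg} can be tested after completion. For a homogeneous radical ideal of dimension one in a positively graded polynomial ring, it can equally be tested in the polynomial ring.

\subsection{Changing the ambient ring}

\begin{lemma}\label{lem-intrinsic}
Whether $\cR(I)$ is Noetherian depends only on the completion of $R/I$.
\end{lemma}

\begin{proof}
We may assume that $R$ is complete. For a new variable $y$ we have in $R[[y]]$
\begin{equation}\label{eq-variable}
(I,y)^{(m)}=\sum_{j=0}^m y^jI^{(m-j)}R[[y]].
\end{equation}
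Indeed, the right hand side contains $(I,y)^m$ with a quotient of finite length, and its quotient ring $\bigoplus_{j<m}R/I^{(m-j)}$ has positive depth. Thus $\cR((I,y))$ is generated over $R[[y]]$ by $\cR(I)$ and one more element, and it maps onto $\cR(I)$. One of the two rings is Noetherian if and only if the other is.

This reduces us to the case where the number of variables equals the embedding dimension. Two such presentations of the same complete local $k$-algebra differ by an automorphism of the power series ring.
\end{proof}

The next lemma lets us pass from several branches to a prime ideal. This device was used by Roberts \cite{Roberts}.

\begin{lemma}\label{lem-algebraic}
Let $I\subset k[[x_1,\ldots,x_N]]$ be a curve ideal of type $(n,e)$ with $n\geq2$, and let $\cO$ be the quotient ring. Then $\cO$ is the completed local ring at the origin of an irreducible curve in $\Aff^n$.
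\end{lemma}

\begin{proof}
Write the normalization of $\cO$ as $\overline{\cO}=\prod_i k[[s-b_i]]$, with distinct $b_i\in k$. Let $h=\prod_i(s-b_i)$ and choose $c$ with $h^c\overline{\cO}\subseteq\fm_\cO^2$. Choose $f_1,\ldots,f_n\in k[s]$ congruent modulo $h^c$ to a minimal set of generators of $\fm_\cO$. These polynomials lie in $\cO$ and generate $\fm_\cO$. After adding a general scalar multiple of $h^c$ to $f_2$, their only common zeros are the $b_i$.

The extension $k[f_1,\ldots,f_n]\subseteq k[s]$ is finite. Completing it at the origin identifies the completed local ring of the image curve with the image of $k[[x_1,\ldots,x_n]]\to\overline{\cO}$, $x_i\mapsto f_i$. This image is $\cO$.
\end{proof}

\begin{lemma}\label{lem-branch}
If there is a curve ideal of type $(n,e)$ with non-Noetherian symbolic Rees algebra, then there is one of type $(n+1,e+1)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem-intrinsic} we may take the given ideal $I$ in $R=k[[x_1,\ldots,x_n]]$, so that $I\subseteq\fm^2$. Add the $y$-axis to the curve:
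\[ I'=(I,y)\cap(x_1,\ldots,x_n)=(I,yx_1,\ldots,yx_n)\subset R[[y]].\]
This ideal has type $(n+1,e+1)$. The Zariski--Nagata theorem gives $I^{(m)}\subseteq\fm^m$, and hence $I^{(m)}\subseteq I'^{(m)}$. By \eqref{eq-variable}, setting $y=0$ then maps $\cR(I')$ onto $\cR(I)$.
\end{proof}

\subsection{Weighted cones}

Give the variables $x_1,\ldots,x_N$ positive integer weights $w_1,\ldots,w_N$. For a polynomial $F$, let $\wt F$ be the largest weight of a monomial in $F$. We reserve $\deg F$ for the ordinary degree. Let $Z\subset\Aff^N$ be a finite set with ideal $\fa$. The \emph{weighted cone} over $Z$ is the union of the smooth curves
\[ (t,x_1,\ldots,x_N)=(s,\,p_1s^{w_1},\ldots,p_Ns^{w_N}),\qquad p\in Z.\]
It has multiplicity $|Z|$ at the origin. Let $I_Z\subset k[t,x_1,\ldots,x_N]$ be its ideal, which is homogeneous when $t$ has weight $1$.

The element $t$ is a nonzerodivisor modulo $I_Z^{(m)}$. After inverting $t$, the ideal $I_Z$ is the extension of $\fa$ in the variables $x_i/t^{w_i}$. So a homogeneous polynomial lies in $I_Z^{(m)}$ exactly when its restriction to $t=1$ lies in $\fa^m$. This identifies the symbolic Rees algebra of $I_Z$ with the bigraded algebra
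\begin{equation}\label{eq-cone}
\cA_Z=\bigoplus_{D,m\geq0}\{F\in\fa^m \mid \wt F\leq D\}.
\end{equation}
The germ of the cone at the origin has a Noetherian symbolic Rees algebra if and only if $\cA_Z$ is a finitely generated $k$-algebra.

\section{Space curves of multiplicity at most four}

\begin{theorem}\label{thm-positive}
Let $k$ be algebraically closed of characteristic zero or $p>5$. If $I$ is a curve ideal of type $(n,e)$ with $n\leq3$ and $e\leq4$, then $\cR(I)$ is Noetherian.
\end{theorem}

We will use the following finite generation theorem. Let $\pi:Y\to X$ be a projective birational morphism of smooth quasi-projective threefolds. Let $\Gamma$ be a $\QQ$-divisor on $Y$ with simple normal crossing support and coefficients in $[0,1)$. Then
\[ \bigoplus_{m\geq0}\pi_*\cO_Y(\lfloor m(K_Y+\Gamma)\rfloor)\]
is a finitely generated $\cO_X$-algebra. This is a special case of \cite[Theorem~1.2]{BCHM} in characteristic zero, and of \cite[Theorem~1.3]{Birkar} in characteristic $p>5$. For log resolutions in positive characteristic see \cite{CutkoskyRes}.

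If $n\leq2$, then $I$ is a complete intersection and $I^{(m)}=I^m$. So let $n=3$. By Lemmas~\ref{lem-intrinsic} and~\ref{lem-algebraic} we may take $I\subset k[x,y,z]$ to be the ideal of an irreducible curve $C$, with $I\subseteq\fm^2$ for $\fm=(x,y,z)$.

\begin{lemma}\label{lem-duval}
The curve $C$ lies on a surface $S$ that has an $A_j$ singularity at the origin.
\end{lemma}

\begin{proof}
The ring $\cO_{C,0}$ is Cohen--Macaulay, so in general linear coordinates $\cO_{C,0}/(x)$ has length $e\leq4$. Since $k[y,z]/(y,z)^3$ has length $6$, the quadratic parts of the elements of $I$, restricted to $x=0$, form a space of dimension at least two. The squares of binary linear forms are the cone over a smooth conic, and this cone contains no two-dimensional subspace. Hence some $g\in I$ has a quadratic part of rank at least two.

Let $W\subset I\cap\fm^3$ be spanned by a finite set of generators of $\fm I$ and their products with $x,y,z$. For a member of $g+W$, being singular at a given point outside $C$ imposes four independent conditions. Being singular at a given smooth point of $C$ imposes two. By a dimension count, a general member defines a surface $S$ that is smooth away from the singular points of $C$. An isolated surface singularity whose quadratic part has rank at least two is of type $A_j$.
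\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-positive}]
Let $X$ be an affine neighbourhood of the origin on which $S$ is irreducible and has no other singular point. The surface $S$ is resolved by successively blowing up double points. Each such blowup of the ambient threefold preserves $K_X+S$, and the process ends with a smooth surface in a smooth threefold. Therefore all exceptional divisors have non-negative discrepancy with respect to $(X,S)$.

Choose a surface $T\subset X$ that contains $C$ and does not contain $S$. Let $\pi:Y\to X$ be a projective log resolution of $S+T$ and $I$. There is a prime divisor $E\subset Y$ whose valuation is the order of vanishing at the generic point of $C$. For a rational number $\delta>0$ write
\[ \Delta=(1-\delta)S+2\delta T,\qquad K_Y+\Delta_Y=\pi^*(K_X+\Delta).\]
If $\delta$ is small, then all coefficients of $\Delta_Y$ are less than $1$. The coefficient of $E$ is $\operatorname{mult}_C\Delta-1\geq\delta$.

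Write $\Delta_Y=\Delta^+-\Delta^-$ with $\Delta^\pm$ effective and without common components. The divisor $\Delta^-$ is exceptional and does not contain $E$. The finite generation theorem applies to $\Gamma=\Delta^+-\delta E$, and
\[ K_Y+\Gamma\sim_\QQ\Delta^--\delta E.\]
For sufficiently divisible $m$, the sections of $m(\Delta^--\delta E)$ are the regular functions on $X$ that vanish to order at least $m\delta$ along $C$. Hence some Veronese subalgebra $\bigoplus_jI^{(jq)}$ is finitely generated on $X$. For $0<i<q$, multiplication by a nonzero element of $I^{(q-i)}$ embeds $\bigoplus_jI^{(jq+i)}$ as an ideal in this subalgebra. So the whole algebra is a finite module over it.
\end{proof}

\section{Points on a nodal curve}\label{sec-plane}

We now study an interpolation problem in the plane. It produces the counterexamples in three variables, and it is also the problem at infinity for the curve of the next section. The field $k$ is algebraically closed, of any characteristic.

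Fix positive integers $r,e$ with $(r+1)^2<re$. Give the variables $u,v$ the relatively prime weights $\beta,\gamma$ determined by
\[ \frac{\gamma}{\beta}=\frac{(r+1)^2}{e}<r.\]
Let $g(u)$ be a polynomial of degree $r+1$ with leading coefficient $g_\infty$ and constant term $g_0\neq0$. The polynomial
\[ \xi=uv-g(u)\]
is irreducible and has weight $\rho=(r+1)\beta$. The curve $\xi=0$ is parametrized by $u\neq0$, and its two ends meet at the point $[0:0:1]$ of $\PP(1,\beta,\gamma)$. Choose $e$ distinct points $(u_i,g(u_i)/u_i)$ on this curve, let $J\subset k[u,v]$ be their ideal, and put
\begin{equation}\label{eq-theta}
\theta=(u_1\cdots u_e)^{r+1}\left(\frac{g_\infty}{g_0}\right)^{e}.
\end{equation}

\begin{theorem}\label{thm-plane}
If $\theta$ is not a root of unity, then the weighted cone over these $e$ points has a non-Noetherian symbolic Rees algebra.
\end{theorem}

The proof uses two lemmas. The first gives a lower bound for the weight, and the second shows that this bound is approached.

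\begin{lemma}\label{lem-lower}
Assume that $\theta$ is not a root of unity. Every nonzero $G\in J^\ell$ satisfies $\wt G\geq\rho\ell$. The inequality is strict if $\ell>0$ and $\xi\nmid G$.
\end{lemma}

\begin{proof}
We use induction on $\ell$, the case $\ell=0$ being clear. If $\xi$ divides $G$, then $G/\xi\in J^{\ell-1}$ because the curve $\xi=0$ is smooth. So suppose that $\xi\nmid G$, and let $D=\wt G$. Then $\overline G=G(u,g(u)/u)$ is a nonzero Laurent polynomial.

A monomial $u^iv^j$ of $G$ contributes to $\overline G$ only exponents between $i-j$ and $i+rj$. Since $\beta i+\gamma j\leq D$ and $\gamma<r\beta$, these exponents lie in the interval
\[ [-D/\gamma,\ rD/\gamma].\]
An endpoint can be reached only by the monomial $v^{D/\gamma}$. On the other hand, $\overline G$ is divisible by $\prod_i(u-u_i)^\ell$. Hence $(r+1)D/\gamma\geq e\ell$, which says that $D\geq\rho\ell$.

Suppose that equality holds. Then both endpoints occur. So $j=D/\gamma=e\ell/(r+1)$ is an integer, the coefficient $c$ of $v^j$ in $G$ is nonzero, and
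\[ \overline G=c\,g_\infty^{\,j}\,u^{-j}\prod_i(u-u_i)^\ell.\]
The coefficient of $u^{-j}$ in $\overline G$ is also equal to $c\,g_0^{\,j}$. Thus $g_0^{\,j}=\pm g_\infty^{\,j}(u_1\cdots u_e)^\ell$. Raising this to the power $r+1$ gives $\theta^\ell=\pm1$, a contradiction.
\end{proof}

\begin{lemma}\label{lem-upper}
Let $\delta>0$. For all sufficiently large $\ell$ the following hold.
\begin{enumerate}
\item Every class in $k[u,v]/J^\ell$ has a representative of weight at most $(\rho+\delta)\ell$.
\item There is $G\in J^\ell$ with $\xi\nmid G$ and $\wt G\leq(\rho+\delta)\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X$ be the blowup of $\PP(1,\beta,\gamma)$ at the $e$ points. Let $H$ be the pullback of $\cO(1)$ and $E$ the sum of the exceptional curves. The strict transform of $\xi=0$ is an irreducible curve of class $\rho H-E$, with self-intersection $\rho^2/(\beta\gamma)-e=0$. So this class is nef. Since $cH-E$ is ample for $c\gg0$, the class $L=(\rho+\delta')H-E$ is ample for every $\delta'>0$. Fix a rational $\delta'$ with $0<\delta'<\delta$.

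Choose $\ell_0$ so that $(\rho+\delta')\ell_0$ is an integer divisible by $\beta\gamma$, and so that for every positive multiple $\ell'$ of $\ell_0$ the divisor $\ell'L$ is base point free with $H^1(X,\ell'L)=0$. The vanishing gives (1), and base point freeness gives (2), for the ideal $J^{\ell'}$ and the bound $(\rho+\delta')\ell'$. For arbitrary $\ell$, round $\ell$ up to a multiple $\ell'$ of $\ell_0$. Then $J^{\ell'}\subseteq J^\ell$, and $(\rho+\delta')\ell'\leq(\rho+\delta)\ell$ when $\ell$ is large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-plane}]
Suppose that the algebra \eqref{eq-cone} has finitely many bihomogeneous generators. By Lemma~\ref{lem-lower} there is $\varepsilon>0$ such that each generator not divisible by $\xi$ has a bidegree $(D,\ell)$ with $D\geq(\rho+\varepsilon)\ell$. The same inequality then holds for every bihomogeneous element not divisible by $\xi$. This contradicts Lemma~\ref{lem-upper}(2).
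\end{proof}

\begin{example}\label{ex-space}
Assume that $k$ is not the algebraic closure of a finite field. For $e\geq5$ take $r=2$, $g=u^3+1$, and distinct $u_i\in k^*$ whose product is not a root of unity. The cone has a non-Noetherian symbolic Rees algebra. In particular it is not a complete intersection, so it has type $(3,e)$. For $e\leq4$ the inequality $(r+1)^2<re$ has no solution, in agreement with Theorem~\ref{thm-positive}.
\end{example}

\section{Curves of multiplicity four in four variables}

Let $k$ be any field and consider a quartic
\[ f=a^4-c_1a^3+c_2a^2-c_3a+c_4\in k[a].\]
Put
\[ A=c_3^2-c_1^2c_4,\qquad B=c_3^2-c_1c_2c_3+c_1^2c_4.\]
We call $f$ \emph{admissible} if it is separable, $c_1c_4AB\neq0$, and $A/B$ is not a root of unity.

\begin{theorem}\label{thm-four}
Let $f$ be admissible, let $K=k[a]/(f)$, and let $I_f$ be the kernel of
\[ k[[t,x,y,z]]\to K[[s]],\qquad (t,x,y,z)\mapsto(s,\ as^{40},\ a^{-1}s^{43},\ a^2s^{48}).\]
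Then $I_f$ is a curve ideal of type $(4,4)$, and $\cR(I_f)$ is not Noetherian. If $f$ is irreducible, then $I_f$ is prime.
\end{theorem}

\begin{example}\label{ex-quartic}
For $f=a^4+a^3+a^2+a+\lambda$ we have $A=1-\lambda$ and $B=\lambda$. Over $\QQ$ take $\lambda=-1$. Then $A/B=-2$, and $f$ is irreducible because it is irreducible modulo $2$. This gives the prime of the introduction. Over $\FF_p(\lambda)$, with $\lambda$ transcendental, $f$ is again admissible and irreducible.
\end{example}

The ideal $I_f$ is the completion of the homogeneous kernel of the corresponding map $k[t,x,y,z]\to K[s]$. Since $f$ is separable, this kernel stays radical over $\overline k$. Neither the type nor condition \eqref{eq-fg} changes under this extension, so from now on we assume that $k$ is algebraically closed.

Let $a_1,\ldots,a_4$ be the roots of $f$. Our curve is the weighted cone, with weights $40,43,48$, over
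\[ Z=\{(a_i,\,a_i^{-1},\,a_i^2)\mid i=1,\ldots,4\}\subset\Aff^3.\]
Let $\fa\subset k[x,y,z]$ be the ideal of $Z$. The four points are affinely independent by Vandermonde's determinant. A polynomial of weight at most $48$ has degree at most one, so no nonzero such polynomial lies in $\fa$. It follows that no element of $I_Z$ has a linear term, and the cone has type $(4,4)$.

It remains to show that $\cA_Z$ is not finitely generated. We first find the directions of the six secant lines of $Z$, then describe the leading forms of elements of $\fa^m$, and finally compare their weights.

\subsection{The six secant directions}

We use the coordinates $u=y/x$, $v=z/x$ on the plane at infinity, with weights $3$ and $8$. We are free to make invertible linear changes of coordinates that fix $x$ and replace $y$ by a combination of $x$ and $y$, since these preserve both $\deg$ and $\wt$.

\begin{lemma}\label{lem-six}
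After such a change of coordinates, the secant lines of $Z$ meet the plane at infinity in six distinct points of a curve $uv=g(u)$ as in Section~\ref{sec-plane}, with
\[ r=3,\qquad e=6,\qquad (\beta,\gamma)=(3,8),\qquad \rho=12,\qquad \theta=(A/B)^2.\]
\end{lemma}

\begin{proof}
Consider the line through the $i$th and $j$th points. Let $\sigma'$ and $\tau'$ be the sum and product of $a_i,a_j$, and let $\sigma$ and $\tau$ be the sum and product of the other two roots. Then
\[ c_1=\sigma+\sigma',\qquad c_2=\tau+\tau'+\sigma\sigma',\qquad c_3=\tau\sigma'+\tau'\sigma,\qquad c_4=\tau\tau'.\]
The direction of the line is $(-1/\tau',\,\sigma')=(-\tau/c_4,\,c_1-\sigma)$. Replacing $y$ and $z$ by $-c_1c_4y-c_3x$ and $c_4(c_1x+c_3y-z)$ changes it to
\[ (u,v)=(c_1\tau-c_3,\ c_4\sigma-c_3\tau).\]
The formulas for the $c_i$ give
\begin{gather*}
c_1\tau-c_3=\sigma(\tau-\tau'),\qquad c_4\sigma-c_3\tau=-\tau^2\sigma',\qquad c_3\tau-c_1c_4=\tau\sigma'(\tau-\tau'),\\
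\tau^2-c_4=\tau(\tau-\tau'),\qquad \tau^2-c_2\tau+c_4=-\tau\sigma\sigma'.
\end{gather*}
Define the monic polynomials
\begin{align*}
\phi(T)&=(T^2-c_4)(T^2-c_2T+c_4),\\
\psi(T)&=(T^2-c_4)\phi(T)+T^2(c_1T-c_3)(c_3T-c_1c_4).
\end{align*}
The identities above show that $uv=\phi(\tau)$ and $\psi(\tau)=0$. So all six directions lie on $uv=g(u)$, where $g(u)=\phi((u+c_3)/c_1)$. Moreover,
\[ g_0/g_\infty=c_1^4\,\phi(c_3/c_1)=AB\neq0.\]

The six values of $\tau$ are distinct. For two pairs of roots that share a root this is clear, and $\tau=\tau'$ would give $c_1\tau=c_3$ and $\tau^2=c_4$, hence $A=0$. Thus the six directions are distinct, and the values of $\tau$ are all the roots of the sextic $\psi$. This gives
\[ u_1\cdots u_6=c_1^6\,\psi(c_3/c_1)=A^2B.\]
By \eqref{eq-theta}, $\theta=(A^2B)^4/(AB)^6=(A/B)^2$.
\end{proof}

We keep these coordinates. Let $\xi=uv-g(u)$, and let $J$ be the ideal of the six directions.

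\subsection{Leading forms}

Write a polynomial $F\in k[x,y,z]$ as a sum of ordinary homogeneous forms,
\[ F=\sum_j x^jF_j(y/x,z/x),\qquad F_j\in k[u,v],\quad \deg F_j\leq j.\]
Then
\begin{equation}\label{eq-weight}
\wt F=\max_{F_j\neq0}\,(40j+\wt F_j).
\end{equation}
A subscript $\leq d$ will denote the elements of ordinary degree at most $d$.

\begin{lemma}\label{lem-leading}
Let $m\geq1$ and $\ell=2m-d\geq0$. The map $F\mapsto F_d$ sends $(\fa^m)_{\leq d}$ into $(J^\ell)_{\leq d}$. It is onto if $3m\leq2d$ and the map $k[u,v]_{\leq d}\to k[u,v]/J^\ell$ is surjective.
\end{lemma}

\begin{proof}
Choose homogeneous coordinates on $\PP^3$ in which $Z$ is the set of coordinate points. Then $(\fa^m)_{\leq d}$ is spanned by the monomials of degree $d$ whose four exponents are all at most $d-m$. In such a monomial, any two exponents add up to at least $d-2(d-m)=\ell$. So the monomial vanishes to order at least $\ell$ along every secant line. Restricting to the plane at infinity proves the first claim.

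Let $N(d)$ be the number of these monomials. If $3m\leq2d+2$, then no monomial of degree $d$ has three exponents larger than $d-m$, and inclusion--exclusion gives
\[ N(d)=\binom{d+3}{3}-4\binom{m+2}{3}+6\binom{2m-d+1}{3}.\]
If $3m\leq2d$, this applies to both $d$ and $d-1$. The kernel of $F\mapsto F_d$ is $(\fa^m)_{\leq d-1}$, so the image has dimension
\[ N(d)-N(d-1)=\binom{d+2}{2}-6\binom{\ell+1}{2}.\]
Under the surjectivity assumption, this is the dimension of $(J^\ell)_{\leq d}$.
\end{proof}

\subsection{The failure of finite generation}

Define
\[ \mu(F)=\max\{j \mid \xi\nmid F_j\},\]
with $\mu(F)=-\infty$ if there is no such $j$. This is the degree of the restriction of $F$ to the ordinary cone over the curve $\xi=0$. Since $\xi$ is irreducible,
\begin{equation}\label{eq-mu}
\mu(FF')=\mu(F)+\mu(F'),\qquad \mu(F+F')\leq\max\{\mu(F),\mu(F')\}.
\end{equation}

\begin{lemma}\label{lem-bound}
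Every nonzero $F\in\fa^m$ satisfies
\[ \wt F\geq24m+28\mu(F).\]
Equality is possible only if $\mu(F)=2m$.
\end{lemma}

\begin{proof}
Let $d=\deg F$. We have $\wt F_d\geq12(2m-d)$. This is trivial if $d\geq2m$, and otherwise it follows from Lemmas~\ref{lem-leading} and~\ref{lem-lower}. By \eqref{eq-weight},
\[ \wt F\geq40d+12(2m-d)=24m+28d\geq24m+28\mu(F).\]
If equality holds throughout, then $\mu(F)=d$, so $\xi\nmid F_d$, and $\wt F_d=12(2m-d)$. The last equation forces $2m-d\geq0$, and the strict inequality in Lemma~\ref{lem-lower} excludes $2m-d>0$.
\end{proof}

We next show that equality is approached by polynomials with $\mu(F)<2m$. To do this we lift a good leading form and then correct the terms of lower degree one at a time.

\begin{lemma}\label{lem-lift}
For every $0<\delta\leq1$ there are $m$ and $F\in\fa^m$ with $0\leq\mu(F)<2m$ and
\[ \wt F\leq24m+28\mu(F)+\delta\,(2m-\mu(F)).\]
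\end{lemma}

\begin{proof}
Choose $\ell\geq1$ so that the conclusions of Lemma~\ref{lem-upper} hold for $\ell$ and all larger integers. Set $m=20\ell$ and $d=39\ell$, so that $2m-d=\ell$. For integers $0\leq i\leq d/6$ we have
\[ 3m\leq2(d-i),\qquad 13(\ell+i)\leq3(d-i).\]
Both $u$ and $v$ have weight at least $3$. By the second inequality, a polynomial in $u,v$ of weight at most $(12+\delta)(\ell+i)$ therefore has degree at most $d-i$. Lemmas~\ref{lem-upper}(1) and~\ref{lem-leading} now show that
\begin{equation}\label{eq-onto}
(\fa^m)_{\leq d-i}\to(J^{\ell+i})_{\leq d-i},\qquad F\mapsto F_{d-i},
\end{equation}
is surjective for these $i$.

Take $G\in J^\ell$ as in Lemma~\ref{lem-upper}(2), and use \eqref{eq-onto} with $i=0$ to find $F\in(\fa^m)_{\leq d}$ with $F_d=G$. For $i=1,2,\ldots,\lfloor d/6\rfloor$ in turn, choose $G_i$ of weight at most $(12+\delta)(\ell+i)$ that is congruent to $F_{d-i}$ modulo $J^{\ell+i}$. Subtract from $F$ a preimage of $F_{d-i}-G_i$ under \eqref{eq-onto}. This replaces $F_{d-i}$ by $G_i$ and leaves the terms of higher degree unchanged.

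The resulting $F$ has $\mu(F)=d$. For $0\leq i\leq d/6$, its part of degree $d-i$ has weight at most
\[ 40(d-i)+(12+\delta)(\ell+i)\leq40d+(12+\delta)\ell.\]
The remaining terms have degree less than $5d/6$, hence weight less than $48\cdot5d/6=40d$. Finally, $40d+(12+\delta)\ell=24m+28d+\delta\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-four}]
Suppose that $\cA_Z$ has finitely many bihomogeneous generators. By Lemma~\ref{lem-bound} there is $0<\varepsilon<1$ such that each generator $F$ of bidegree $(D,m)$ with $\mu(F)\neq-\infty$ satisfies
\[ D\geq24m+28\mu(F)+\varepsilon\,(2m-\mu(F)).\]
Indeed, whenever $D=24m+28\mu(F)$, the last term is zero. Thus all generators satisfy
\begin{equation}\label{eq-final}
(28-\varepsilon)\,\mu(F)\leq D-(24+2\varepsilon)\,m.
\end{equation}
By \eqref{eq-mu}, this inequality passes to products and to sums of elements of the same bidegree. So it holds for every bihomogeneous element of $\cA_Z$. This contradicts Lemma~\ref{lem-lift} for $\delta<\varepsilon$.
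\end{proof}

\section{The classification}

\begin{theorem}\label{thm-classification}
Let $k$ be an algebraically closed field of characteristic zero or $p>5$, different from $\overline{\FF}_p$. For $2\leq n\leq e$ the following are equivalent.
\begin{enumerate}
\item Every curve ideal of type $(n,e)$ has a Noetherian symbolic Rees algebra.
\item Every prime curve ideal of type $(n,e)$ in the local ring of $\Aff^n$ at the origin has a Noetherian symbolic Rees algebra.
\item Either $n=2$, or $n=3$ and $e\leq4$.
\end{enumerate}
\end{theorem}

We need one more example, because Lemma~\ref{lem-branch} does not change the difference $e-n$.

\begin{lemma}\label{lem-five}
Let $k$ be algebraically closed and $f$ admissible. The union of the curve defined by $I_f$ and the $z$-axis has type $(4,5)$, and its symbolic Rees algebra is not Noetherian.
\end{lemma}

\begin{proof}
We have added one smooth branch, so the type is $(4,5)$. The coordinate change of Lemma~\ref{lem-six}, homogenized with $t$, preserves the $z$-axis. The symbolic Rees algebra of the union is therefore the subalgebra $\cA'\subseteq\cA_Z$ whose elements of bidegree $(D,m)$ have their weight $D$ homogenization in $(t,x,y)^m$. If $\cA'$ were finitely generated, then \eqref{eq-final} would hold on $\cA'$ for some $0<\varepsilon<1$, by the same argument as before.

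Since $Z$ is affinely independent, there is $q\in\fa$ with $\deg(q-x^2)\leq1$. It has $\wt q=80$ and $\mu(q)=2$, and its homogenization lies in $(t,x,y)^2$. Take $F\in\fa^m$ from Lemma~\ref{lem-lift} with $\delta<\varepsilon$. Then $Fq^m$ belongs to $\cA'$ in bidegree $(\wt F+80m,\,2m)$. The element $q$ satisfies \eqref{eq-final} with equality and $F$ violates it. So $Fq^m$ violates it too, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-classification}]
Plane curves are complete intersections, so (3) implies (1) by Theorem~\ref{thm-positive}. Clearly (1) implies (2).

Suppose that (3) fails. Example~\ref{ex-space} gives counterexamples of every type $(3,e')$ with $e'\geq5$. Admissible quartics exist by Example~\ref{ex-quartic}, so Theorem~\ref{thm-four} and Lemma~\ref{lem-five} give counterexamples of types $(4,4)$ and $(4,5)$. Repeated use of Lemma~\ref{lem-branch} then covers all types with $n\geq3$ and $e\geq n+2$, and all types with $n\geq4$ and $e\in\{n,n+1\}$. In particular there is a counterexample of type $(n,e)$. By Lemmas~\ref{lem-algebraic} and~\ref{lem-intrinsic} it can be replaced by a prime ideal in the local ring of $\Aff^n$ at the origin. Hence (2) fails.
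\end{proof}

\end{document}
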